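# Multispin and Phonon-Assisted Raman Scattering of Insulating Cuprates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $A_{1g}$ magnetic Raman line of the insulating cuprates, and the phonon sideband of the $B_{1g}$ line, for an extended Hubbard model on a square lattice of arbitrary size. The $A_{1g}$ line has been ascribed to cyclic exchange and frozen phonons on the basis of small-cluster calculations with an unmodified Loudon-Fleury operator. We derive the Raman operator to the same order as the spin Hamiltonian. Its 4-spin amplitude is at least 4.6 times the one used in those calculations, at any laser frequency below the gap. Frozen disorder of the hoppings gives no Loudon-Fleury $A_{1g}$ scattering. For quantum phonons that modulate the hoppings we prove a bound, valid at any coupling and temperature, which vanishes with the phonon frequency. Phonons that modulate the gap produce an unsuppressed band. For weakly coupled bond phonons we obtain its weight in closed form and place its centroid between $2.94J$ and $3.62J$ above the phonon energy. Towards resonance the same band appears in the $B_{1g}$ spectrum.

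## I. INTRODUCTION

Magnetic Raman scattering probes the short-wavelength spin excitations of the CuO$_2$ planes in the parents of the high-$T_c$ superconductors. The spin-$\frac12$ antiferromagnetic Heisenberg (AFH) model, coupled to light through the Loudon-Fleury (LF) operator [1], accounts for the position of the $B_{1g}$ two-magnon peak near $3J$ [2,3]. Two observations [4] lie outside this description. The $B_{1g}$ line is broad and has a shoulder near $4J$. There is also a sizable $A_{1g}$ response, although the $A_{1g}$ LF operator is proportional to the AFH Hamiltonian and causes no transitions.

Nori *et al.* [5] attributed both effects to phonons, which they replaced by frozen random exchange constants. Reilly and Rojo [6] examined dynamical phonons. Eroles, Batista, Bacci and Gagliano [7] added the cyclic exchange generated by an extended Hubbard model, and represented the phonons by a Gaussian distribution of hoppings of relative width 0.13. Their spectra for 16 and 20 sites resemble the measured ones, with an $A_{1g}$ line made of a disorder peak and a 4-magnon peak of similar weight. In Refs. [5,7] the light couples through the operator of the undistorted AFH model. This omission is pointed out in Ref. [5], and Ref. [7] leaves the relative intensity of the two symmetries undetermined.

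Later work addressed the effect of cyclic exchange [8] and of the amplitude mode [9] on the $B_{1g}$ profile, and the spectra of small Hubbard clusters with phonons [10]. Following Lorenzana and Sawatzky [11], Freitas and Singh [12] proposed that a phonon acts as a momentum sink. They postulated a local Raman operator and found scattering in both symmetries. The Raman operator of the Hubbard model has been expanded to fourth order with resonant denominators [13–15]. Closely related information, at general frequency, is contained in fourth-order Floquet Hamiltonians [16].

The $A_{1g}$ line measures the difference between the Raman operator and a multiple of the Hamiltonian. A correction kept in one must therefore be kept in the other. In this work we do so for both mechanisms of Ref. [7], and find that their roles change substantially. The results fix the intensities on a common scale and involve no finite-cluster diagonalization.

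## II. RAMAN OPERATORS AND EFFECTIVE SPIN MODEL

The spectrum of a Raman operator $O$ is

$$R(\omega)=\sum_{m,n}p_m|\langle n|O|m\rangle|^2\,\delta(\omega-E_n+E_m),\tag{1}$$

with thermal weights $p_m$ and $\hbar=1$. We write $O\cong O'$ when two operators differ by a constant and a multiple of the Hamiltonian. They then have the same spectrum at $\omega\ne0$.

We consider $N$ sites and $2N$ bonds $b=\langle ij\rangle$, with $X_b={\bf S}_i\cdot{\bf S}_j$ and singlet projectors $\pi_b=\frac14-X_b$. Let $P_1,P_2,P_3$ be the sums of ${\bf S}_i\cdot{\bf S}_j$ over first, second and third neighbors. Let $Q$ be the sum over plaquettes of

$$Q_p=({\bf S}_1\!\cdot{\bf S}_2)({\bf S}_3\!\cdot{\bf S}_4)+({\bf S}_1\!\cdot{\bf S}_4)({\bf S}_2\!\cdot{\bf S}_3)-({\bf S}_1\!\cdot{\bf S}_3)({\bf S}_2\!\cdot{\bf S}_4).$$

To fourth order in $t$, counting the diagonal hopping $t'$ as $O(t^2/U)$, the half-filled Hubbard model reduces to [17]

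$$H_{\rm eff}=JP_1+\frac{4t'^2}{U}P_2+\frac{t^4}{U^3}\,(80Q+4P_2+4P_3),\tag{2}$$

where $J=4t^2/U+O(t^4/U^3)$.

Let us derive the Raman operator to the same order. Denote by $\omega_L$ the mean of the two photon frequencies and by $\bar E$ the mean of the initial and final energies. For both polarizations along the axis $\alpha$, the scattering amplitude is

$$M_\alpha=\langle n|\,\tau_\alpha+\sum_\pm j_\alpha\,(\bar E\pm\omega_L-H)^{-1}j_\alpha\,|m\rangle .\tag{3}$$

Here $j_\alpha$ and $\tau_\alpha$ are the first and second derivatives of the Hubbard Hamiltonian with respect to the vector potential. The $A_{1g}$ and $B_{1g}$ amplitudes are $\frac12(M_x\pm M_y)$. We expand in $t/(U-\omega_L)$ at fixed $\omega_L/U<1$.

Consider a closed sequence of electron hops ${\bf d}_1,{\bf d}_2,\dots$ through doubly occupied states of energies $\mathcal E_1,\mathcal E_2,\dots$. Inserting $\tau_\alpha$ on hop $k$ gives a factor $-(d_k^\alpha)^2$. Inserting currents on hops $k<l$ gives $-d_k^\alpha d_l^\alpha$ and shifts the denominators between them by $\pm\omega_L$. Since $\sum_k{\bf d}_k=0$, the sequence contributes to the $A_{1g}$ amplitude its contribution to $H_{\rm eff}$, multiplied by

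$$\Lambda=-\sum_{k<l}{\bf d}_k\cdot{\bf d}_l\left[\prod_{r=k}^{l-1}\frac{\mathcal E_r}{\mathcal E_r-\omega_L}\right],\qquad [f]\equiv\frac{f(\omega_L)+f(-\omega_L)}2-1 .\tag{4}$$

Put $a=U/(U-\omega_L)$, $\Lambda_n=[a^n]$ and $\nu=U^2/(U^2-\omega_L^2)>1$. Then

$$\Lambda_1=\nu-1,\qquad\Lambda_2=(1+2\nu)\Lambda_1,\qquad\Lambda_3=(1+\nu+4\nu^2)\Lambda_1 .\tag{5}$$

At second order, $\Lambda=\Lambda_1$ for a nearest-neighbor bond and $\Lambda=2\Lambda_1$ for a diagonal. At fourth order we need not follow nearest-neighbor terms, because $P_1\cong0$ to leading order.

We first treat sequences that return to the spin subspace after two hops. If the return occurs between the two currents, they cancel, since each round trip carries one factor ${\bf d}$ and is summed over both directions. The others are "folded" corrections to the second-order amplitude $\Lambda_1H_2$, where $H_2=-(4t^2/U)\sum_b\pi_b$.

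The derivative of this amplitude with respect to $\bar E$ is $\Lambda_2H_2/U$, and $\bar E$ acts as $\frac12\{H_2,\cdot\}$. In addition, the spin component of each eigenstate carries the normalization $1+H_2/2U$. The two effects add up to $(\Lambda_1+\Lambda_2)H_2^2/U$. The part of this term on disjoint bonds is canceled by sequences with two doubly occupied sites, through the identity $a_2(1+a)^2=2(a+a^2)$ with $a_2=2U/(2U-\omega_L)$. For adjacent bonds 12 and 23, the anticommutator $\{\pi_{12},\pi_{23}\}$ contains $\frac12{\bf S}_1\cdot{\bf S}_3$.

There is one other way to couple the ends of two adjacent bonds ${\bf e},{\bf e}'$. A pair is created on one bond and annihilated on the other, with hops $\pm(-{\bf e},-{\bf e}',{\bf e},{\bf e}')$ or their reverse. The static amplitudes of these sequences sum to $-8(t^4/U^3)\{\pi_{12},\pi_{23}\}$.

Finally, a loop that visits each of its sites once acts on the spins as [13,14]

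$$-{\rm tr}\prod_i\left(\tfrac12\epsilon_i-{\bf S}_i\cdot\boldsymbol\sigma\right),\tag{6}$$

where $\epsilon_i=+1$ if site $i$ gains an electron before losing one, and $\epsilon_i=-1$ otherwise. Triangles, of order $t^2t'$, drop out. Their constant and two-spin parts are odd under reversal of the time order, their three-spin part is odd under reversal of the circulation, and $\Lambda$ is even under both.

For a plaquette, the average of Eq. (6) over the two senses of circulation is

$$-2Q_p-\tfrac12\left(\epsilon_2\epsilon_4\,{\bf S}_1\cdot{\bf S}_3+\epsilon_1\epsilon_3\,{\bf S}_2\cdot{\bf S}_4\right)$$

plus constants and nearest-neighbor terms. For each sense, the 24 time orderings form three classes of eight, according to which hop is opposite to the first:

- If it is the second, the middle energy is $2U$ and $\epsilon_1\epsilon_3=\epsilon_2\epsilon_4=1$.
- If it is the third, all energies are $U$ and the two products average to zero.
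- If it is the fourth, all energies are $U$ and both products equal $-1$.

Each ordering has the prefactor $-t^4/\mathcal E_1\mathcal E_2\mathcal E_3$. Table I collects these terms.

**Table I.** Fourth-order processes, with $D_p={\bf S}_1\cdot{\bf S}_3+{\bf S}_2\cdot{\bf S}_4$. The middle column is in units of $t^4/U^3$.

| Process | Term in $H_{\rm eff}$ | $\Lambda$ |
|---|---|---|
| Two adjacent bonds, folded | $8\,{\bf S}_1\cdot{\bf S}_3$ | $\Lambda_1+\Lambda_2$ |
| Two adjacent bonds, direct | $-4\,{\bf S}_1\cdot{\bf S}_3$ | $2\Lambda_2+({\bf e}\cdot{\bf e}')(\Lambda_3-\Lambda_1)$ |
| Plaquette, hops 1 and 2 opposite | $16Q_p+4D_p$ | $2\Lambda_1$ |
| Plaquette, hops 1 and 3 opposite | $32Q_p$ | $2\Lambda_2$ |
| Plaquette, hops 1 and 4 opposite | $32Q_p-8D_p$ | $\Lambda_1+\Lambda_3$ |

Second neighbors are joined by two bent paths, and third neighbors by one straight path. The middle column thus reproduces Eq. (2). Weighting it with the last column gives the fourth-order $A_{1g}$ amplitude,

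$$\frac{t^4}{U^3}\Big\{32(2\Lambda_1+2\Lambda_2+\Lambda_3)\,Q+8(2\Lambda_1-\Lambda_3)\,P_2+4(3\Lambda_1-\Lambda_3)\,P_3\Big\}.\tag{7}$$

In the $B_{1g}$ amplitude, $Q$ and $P_2$ cancel by reflection in a plaquette diagonal. We divide both amplitudes by $J\Lambda_1$ and call the resulting operators $O_A$ and $O_B$. Then $O_B=\sum_bf_bX_b$ up to two-spin terms of order $t^2/U^2$, with $f_b=\pm1$ on $x$ and $y$ bonds.

We now add the lattice. Let the hopping $t_b$ and the charge gap $U_b$ of each bond depend on the displacements. The exchange is $J_b=4t_b^2/U_b$. By Eq. (5), the second-order vertex is $J_b\,\omega_L^2/(U_b^2-\omega_L^2)$, with retardation corrections of relative order $\Omega/(U-\omega_L)$ for a phonon of frequency $\Omega$. Its relative modulation is therefore $(1+\kappa)\,\delta\ln J_b$, where

$$\kappa=2\nu\varphi,\qquad\varphi=-\,\delta\ln U_b/\delta\ln J_b .\tag{8}$$

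Here the Cu–Cu distance is held fixed, as for oxygen modes. Modulation of the hopping has $\kappa=0$, and modulation of the gap has $\kappa=2\nu$. The rigid operator of Refs. [5,7] corresponds to $\kappa=-1$.

For harmonic phonons $q_\lambda=a_\lambda+a_\lambda^\dagger$, with any dispersion and linear coupling, we have

$$H=H_0+H_{\rm ph}+V,\qquad H_{\rm ph}=\sum_\lambda\Omega_\lambda a^\dagger_\lambda a_\lambda,\qquad V=\sum_\lambda q_\lambda F_\lambda .\tag{9}$$

Here $H_0=\sum_bJ_bX_b$ may include frozen disorder in the hoppings, and $F_\lambda=\sum_bg_{b\lambda}(X_b-\langle X_b\rangle)$. The subtraction of $\langle X_b\rangle$ results from measuring the displacements from equilibrium. We omit spin-independent terms of the vertex, which describe ordinary phonon scattering. The LF operator is then $JO_A=H_0+(1+\kappa)V$, so that

$$JO_A\cong\kappa V-H_{\rm ph}.\tag{10}$$

## III. RESULTS

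We begin with the multispin interactions on a rigid lattice. Subtracting $\Lambda_1H_{\rm eff}$ from the $A_{1g}$ amplitude and using Eq. (5), we obtain

$$\boxed{O_A\cong\frac{t'^2}{t^2}P_2+\frac{t^2}{U^2}\Big\{(20+40\nu+32\nu^2)\,Q+(1-2\nu-8\nu^2)\,P_2+(1-\nu-4\nu^2)\,P_3\Big\}}\tag{11}$$

This is the complete $A_{1g}$ operator at its leading nonvanishing order. The choice $O_A=P_1$ of Ref. [7] is equivalent, by Eq. (2), to minus Eq. (11) at $\nu=0$. Below the gap, however, $\nu>1$. The 4-spin coefficient is thus at least $92\,t^2/U^2$ instead of $20\,t^2/U^2$, and the two-spin terms of order $t^2/U^2$ change sign relative to it. These differences persist arbitrarily far from resonance.

Equation (7) can be checked without the trace formula (6). A single reversed spin in the fully polarized state is a down electron bound to an up hole. It crosses a plaquette diagonal through the 24 orderings of the hops $\pm{\bf e}_x,\pm{\bf e}_y$. In units of $t^4/U^3$, eight orderings give $-2\Lambda_2$ each and eight give $-(\Lambda_1+\Lambda_3)$ each. The remaining eight recombine midway and give the folded term $\Lambda_1+\Lambda_2$ each. The total is $-8(\Lambda_2+\Lambda_3)$. In Eq. (7) the same matrix element is half the coefficient of $P_2$ minus one eighth of that of $Q$, and the two results agree.

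Near resonance, Eq. (11) tends to $\Delta^2(8Q-2P_2-P_3)$ with $\Delta=t/(U-\omega_L)$. The $P_3$ term agrees with Ref. [15]. The two plaquette coefficients printed there are twice ours and do not satisfy the check just given. The numerical tests of Ref. [15] were made in $B_{1g}$ polarization and on a chain, where these terms are absent.

A rough estimate of the intensity follows from the Néel state. There $O_B$ has weight $\frac12$ per site. The operator $Q$ reverses a plaquette with amplitude $\frac12$, at an Ising cost of $4J$, and its two-spin flips are removed by adding $\frac12P_1\cong0$. If $k$ is the coefficient of $Q$, the ratio of the $A_{1g}$ and $B_{1g}$ weights is $k^2/2$. For the value $U/t=9.5$ of Ref. [7], this is $0.025$ with $O_A=P_1$, and $0.5$ with Eq. (11) at $\nu\to1$. The estimate ignores quantum fluctuations, and $k\simeq1$ indicates that higher orders matter at this $U/t$.

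We turn to the phonons, and first to those that modulate the hopping, for which $\kappa=0$. On a frozen lattice Eq. (10) gives $O_A\cong0$ for every configuration. Hence the disorder-induced two-magnon $A_{1g}$ peak of Ref. [7] disappears when the same random hoppings are used in the Hamiltonian and in the LF vertex.

For quantum phonons there remains $O_A\cong-H_{\rm ph}/J$. We now show that, at any coupling strength and any temperature $1/\beta$,

$$\boxed{m_1\equiv\int_0^\infty\omega\,(1-e^{-\beta\omega})\,R_A(\omega)\,d\omega\;\le\;\frac{N\,\mathcal G}{2J^2}}\tag{12}$$

where $\mathcal G$ is the largest eigenvalue of the matrix $\mathcal G_{bb'}=\sum_\lambda\Omega_\lambda g_{b\lambda}g_{b'\lambda}$.

By detailed balance, $m_1=\frac12\langle[O_A,[H,O_A]]\rangle$. Only $V$ fails to commute with $H_{\rm ph}$, and two commutations give

$$m_1=-\frac1{2J^2}\sum_\lambda\Omega_\lambda^2\,\langle q_\lambda F_\lambda\rangle .\tag{13}$$

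For one mode, define the imaginary-time functions $G(\tau)=\langle q(\tau)F\rangle$ and $C(\tau)=\langle F(\tau)F\rangle$. The exact equation of motion is $G''=\Omega^2G+2\Omega C$. Since $F$ commutes with $a$ and $a^\dagger$, both $G$ and $G'$ are periodic on $[0,\beta]$. Therefore

$$-\langle qF\rangle=\int_0^\beta\frac{\cosh\Omega(\beta/2-\tau)}{\sinh(\beta\Omega/2)}\,C(\tau)\,d\tau\;\le\;\frac2\Omega\,\langle F^2\rangle .\tag{14}$$

The inequality holds because $0\le C(\tau)\le C(0)$ and the positive kernel integrates to $2/\Omega$. It follows that $J^2m_1\le\sum_\lambda\Omega_\lambda\langle F_\lambda^2\rangle$. The right side is the trace of $\mathcal G_{bb'}$ times the symmetrized covariance matrix of the $X_b$. This matrix is positive semidefinite. Its trace is at most $2N/4$, because $X_b$ has only the eigenvalues $\frac14$ and $-\frac34$. This proves Eq. (12).

The proof assumes nothing about the magnetic state. It still bounds the spectrum of $H_{\rm ph}/J$ when arbitrary spin-only terms are added to $H$.

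For one oscillator per bond, $\mathcal G=g^2\Omega$, where $g$ is the zero-point fluctuation of $J_b$. The parameters of Ref. [7] correspond to $g\simeq0.26J$, $J\simeq140$ meV and $\Omega\lesssim60$ meV. At low temperature, Eq. (12) then limits the weight above $\omega=2J$ to $0.0073$ per site. This is about 1.5% of the Néel estimate for the $B_{1g}$ line.

For general $\kappa$ we use the exact commutator

$$[H,JO_A]=\sum_\lambda\Big\{\kappa\,q_\lambda[H_0,F_\lambda]+(1+\kappa)\,\Omega_\lambda(a_\lambda^\dagger-a_\lambda)F_\lambda\Big\}.\tag{15}$$

Its spectrum is $J^2\omega^2R_A(\omega)$. The commutator is already linear in the coupling, so to leading order its spectrum can be evaluated at $V=0$. At zero temperature it creates one phonon and a spin excitation of energy $\varepsilon=\omega-\Omega_\lambda$, with the factor $\kappa\varepsilon+(1+\kappa)\Omega_\lambda=\kappa\omega+\Omega_\lambda$. For one oscillator per bond and uniform $J$,

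$$\boxed{R_A(\omega)=2N\,\frac{g^2}{J^2}\left(\kappa+\frac\Omega\omega\right)^2 s(\omega-\Omega)}\tag{16}$$

where $s(\varepsilon)=\sum_{n\ne0}|\langle n|X_b|0\rangle|^2\delta(\varepsilon-E_n+E_0)$ is the spectrum of a single bond in the AFH model. The final states of Eqs. (11) and (16) differ in phonon number, so at leading order the two intensities add.

Setting $\kappa=-1$ and $\Omega\to0$ gives the weak-disorder limit of the line computed in Refs. [5,7]. For the consistent value $\kappa=0$, the intensity is smaller by $(\Omega/\omega)^2$, which is about $10^{-2}$ in the two-magnon region. For modulation of the gap it is instead larger, by about $4\nu^2$.

The first two moments of $s$ can be found exactly. Let $c_1,c_2,c_3$ be the ground-state values of ${\bf S}_i\cdot{\bf S}_j$ for first, second and third neighbors. From $X_b^2=\frac3{16}-\frac12X_b$,

$$s_0=\int s\,d\varepsilon=\left(\tfrac14-c_1\right)\left(\tfrac34+c_1\right).\tag{17}$$

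For the first moment we use the operator $\Pi=2X_b+\frac12$, which interchanges the two spins of the bond. The interchange turns the six adjacent bonds into four second-neighbor and two third-neighbor pairs. Thus

$$s_1=\int\varepsilon\,s\,d\varepsilon=\tfrac14\langle\Pi H_0\Pi-H_0\rangle=\tfrac J2\,(2c_2+c_3-3c_1).\tag{18}$$

The combination $2c_2+c_3$ is constrained by the energy, as can be seen from Anderson's five-spin cluster [18]. Let ${\bf L}$ be the total spin of the four neighbors of a site 0. Then $\langle{\bf L}^2\rangle=3+4(2c_2+c_3)$ and $\langle{\bf S}_0\cdot{\bf L}\rangle=4c_1$. For $L=0,1,2$, the lowest eigenvalues of ${\bf S}_0\cdot{\bf L}$ are $0,-1,-\frac32$. Hence $-8\,{\bf S}_0\cdot{\bf L}-6\le{\bf L}^2\le6$ as operators, and

$$-8c_1-\tfrac94\le2c_2+c_3\le\tfrac34 .\tag{19}$$

The ground-state energy of the infinite lattice is $-0.66944J$ per site [19], so $c_1=-0.33472$. With this single input,

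$$s_0=0.2428,\qquad 2.94J<\bar\varepsilon\equiv s_1/s_0<3.62J .\tag{20}$$

Takahashi's spin-wave approximation [20] gives $2c_2+c_3\simeq0.58$ and $\bar\varepsilon\simeq3.3J$. For $|\kappa|\gg\Omega/\omega$, the band (16) therefore has weight $0.486\,(\kappa g/J)^2$ per site and centroid $\bar\varepsilon+\Omega$.

The same sum rules apply to the $B_{1g}$ line when $\kappa$ is large, as it is for gap-modulating phonons close to resonance. Take $g\to0$ at fixed $h=\kappa g/J$. Near resonance, $|h|$ is the zero-point fluctuation of the gap divided by the detuning $U-\omega_L$. In this limit $V$ drops out of the Hamiltonian but stays in the vertex, which becomes $O_B=\sum_bf_b(1+hq_b)(X_b-c_1)$. Terms with different phonon content do not interfere, and $f_b^2=1$. Within the LF theory we then have

$$R_B(\omega)=R_B^{\rm AFH}(\omega)+2Nh^2s(\omega-\Omega),\qquad R_A(\omega)=2Nh^2s(\omega-\Omega).\tag{21}$$

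The $B_{1g}$ sideband and the $A_{1g}$ band have the same shape and the same weight. Their difference $R_B-R_A$ is the bare Heisenberg line, with no adjustable scale. This supplies a microscopic derivation, with exact weight and bounded centroid, for the type of local scattering proposed in Ref. [12].

For $\Omega=60$ meV the centroid of the sideband is near $3.7J$, above the two-magnon peak and close to the observed shoulder. A sideband with a quarter of the main weight, the size quoted in Ref. [7], would require $|h|\sim0.5$. These last figures are indicative only, since the linear expansion of the vertex assumes $|h|\ll1$.

## IV. SUMMARY

We have treated cyclic exchange and phonons on the same footing in the Hamiltonian and in the Raman operator. The multispin $A_{1g}$ operator is given at leading order by Eq. (11), and its 4-spin amplitude is at least 4.6 times the value obtained with an unmodified LF operator. Phonons that modulate the hopping contribute nothing to the LF $A_{1g}$ line when frozen, and obey the nonperturbative bound (12) when dynamical. The $A_{1g}$ profile therefore cannot fix the strength of hopping disorder, although such disorder can still broaden the $B_{1g}$ peak.

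An unsuppressed phonon band requires the vertex and the exchange to respond differently to the lattice, as they do when the gap is modulated. Its weight and centroid then follow from Eqs. (16)–(20). The two surviving mechanisms can be separated by tuning the laser below the gap. Relative to the main $B_{1g}$ line, the phonon band grows as $\nu^2$ and the multispin band as $\nu^4$.

We have not calculated the detailed zero-phonon profiles or fitted individual compounds. Equation (12) is exact for the model (9)–(10) with $\kappa=0$, and Eqs. (17)–(19) are exact for the AFH model. The remaining formulas are leading terms in $t/(U-\omega_L)$ and $g/J$. These parameters are only moderately small in the cuprates, and the expansion does not apply to lasers tuned into the charge continuum.
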